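\documentclass[11pt,british]{amsart}
\usepackage{babel,bm,amssymb,microtype}
\usepackage[colorlinks=true]{hyperref}

\newcommand*{\imag}{\mathrm{i}}
\newcommand*{\e}{\mathrm{e}}
\renewcommand*{\d}{\mathrm{d}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\A}{\bm{A}}
\newcommand*{\ov}{\overline}
\renewcommand*{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Area}{Area}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[Sinks and Hyperbolicity for Vortex Thermostats]{Sinks and Hyperbolicity\\ for Vortex Thermostats}
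\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mettler and Paternain attached a flow with a dominated splitting to each solution of the vortex equations on a closed surface of negative Euler characteristic, and left open whether this flow is always Anosov. We show that it is not: every solution with non-zero Higgs field is gauge equivalent to one whose flow has an attracting closed orbit. We also determine exactly which sizes of the Higgs field and of the gauge potential force the Anosov property. In particular, on a negatively curved surface every holomorphic differential of degree greater than one, integral or fractional and however large, defines an Anosov thermostat.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $(M,g)$ be a closed connected oriented Riemannian surface with $\chi(M)<0$, and write $J$ for its complex structure. A smooth function $\lambda$ on the unit tangent bundle $SM$ singles out the unit speed curves of geodesic curvature $\lambda$,
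\[
\nabla_{\dot\gamma}\dot\gamma=\lambda(\gamma,\dot\gamma)J\dot\gamma .
\]
The resulting flow on $SM$ is called a \emph{thermostat}. Its generator is $F=X+\lambda V$, with $X$ the geodesic and $V$ the vertical vector field, and the same formula defines thermostats on the finite covers of $SM$.

A thermostat need not preserve a volume, so it may admit a dominated splitting without being Anosov. Echevarr\'ia Cuesta and Marshall Reber \cite{EM} gave examples of this on the $2$-torus and asked about higher genus. Here we study the difference between the two properties for the \emph{vortex thermostats} of Mettler and Paternain \cite{MP19,MP22}. Up to time changes, this family contains the geodesic flows of negatively curved metrics, Wojtkowski's W-flows of negative curvature \cite{W2}, the quasi-Fuchsian flows of Ghys (see \cite{CekP}) and the geodesic flows of Hilbert metrics on convex projective surfaces \cite{Ben}. All of these are Anosov.

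\subsection{Vortex thermostats}

Throughout, $\ell=m/n$ with $m,n$ coprime positive integers and $n$ dividing $\chi(M)$. We fix an $n$-th root $N=SM^{1/n}$ of $SM$, and with it a root $K^{1/n}$ of the canonical bundle. By a \emph{vortex} we mean a triple $(g,A,\theta)$, where $A$ is a section of $K^{1+\ell}$ and $\theta$ is a real $1$-form, such that
\begin{equation}\label{eq:vortex}
K_g-\delta_g\theta=-1+\ell|A|_g^2\qquad\text{and}\qquad \ov\partial A=\ell\,\theta^{0,1}\otimes A .
\end{equation}
Here $K_g$ is the Gauss curvature and $\delta_g$ the co-differential. By \cite[\S4]{MP22}, these are the vortex equations on a line bundle $L\simeq K^\ell$, written in a gauge in which the Hermitian metric of $L$ is the one induced by $g$. The Higgs field is $\ell A$ and the holomorphic structure of $L$ is $\ov\partial-\ell\theta^{0,1}$.

We regard $A$ as a complex function $\A=b+\imag a$ on $N$ and $\theta$ as a real function on $N$. The thermostat of the vortex is the flow $\phi$ of
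\[
F=X+\lambda V,\qquad \lambda=a-V\theta .
\]
For $\vartheta\in C^\infty(M,\R)$, the unitary gauge transformation $\e^{\imag\ell\vartheta}$ produces the vortex
\begin{equation}\label{eq:gauge}
(g,A_\vartheta,\theta_\vartheta)=\left(g,\ \e^{-\imag\ell\vartheta}A,\ \theta+\d\vartheta\circ J\right).
\end{equation}
We denote its thermostat by $\phi^\vartheta$ and the generator by $F_\vartheta$.

Mettler and Paternain prove that $\phi$ always has a dominated splitting, and that it is Anosov when all its closed orbits are hyperbolic saddles \cite[Theorem A]{MP22} or when $\theta=0$ \cite[Theorem B]{MP22}. It is also Anosov when $A=0$ \cite[Theorem 5.2]{W2}. They leave open whether a vortex thermostat can fail to be Anosov.

\subsection{Results}

We call a hyperbolic closed orbit a \emph{sink} if it is attracting and a \emph{source} if it is repelling. Our first result shows that the Anosov property fails somewhere on every gauge orbit not covered by Wojtkowski's theorem.

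\begin{mainthm}\label{thm:sink}
Let $(g,A,\theta)$ be a vortex with $A\not\equiv0$ and let $1\leqslant q<\infty$. There are functions $\vartheta\in C^\infty(M)$ of arbitrarily small $W^{1,q}$-norm for which $\phi^\vartheta$ has a sink or a source. Moreover, there is a $\vartheta\in C^\infty(M)$ for which $\phi^\vartheta$ has a sink.
\end{mainthm}

The first assertion is false for $q=\infty$, see Remark~\ref{rem:C1}. Theorem~\ref{thm:sink} settles the question of \cite{MP22} for each metric separately:

\begin{Corollary}\label{cor:area}
Given $g$, $\ell$ and the root $N$, there is a vortex $(g,A,\theta)$ whose thermostat is not Anosov if and only if $\Area(M,g)>2\pi|\chi(M)|$.
\end{Corollary}

For integral $\ell$ these flows live on $SM$ itself, and so they are also examples of the kind asked for in \cite{EM}.

We next determine how far the two cases $\theta=0$ and $A=0$ can be extended. Put
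\[
\|A\|=\max_M|A|_g,\qquad \|\theta\|_*=\inf_{u\in C^\infty(M)}\max_M|\theta-\d u|_g .
\]

\begin{mainthm}\label{thm:anosov}
The thermostat of a vortex $(g,A,\theta)$ is Anosov provided
\begin{equation}\label{eq:threshold}
\ell\,\|A\|\left(\|A\|+\|\theta\|_*\right)<1 .
\end{equation}
If the left hand side equals $1$, then the thermostat fails to be Anosov precisely when it has an orbit along which $(\A,\theta)$ is constant and equal to $\pm(\|A\|,\|\theta\|_*)$.
\end{mainthm}

When $\theta=0$, the equations \eqref{eq:vortex} force $K_g<0$, that is, $\ell\|A\|^2<1$ \cite[\S5.2]{MP22}. Thus Theorem~\ref{thm:anosov} contains \cite[Theorem B]{MP22}, as well as the case $A=0$. No pair of values $(\|A\|,\|\theta\|_*)$ can be added to the range \eqref{eq:threshold}:

\begin{mainthm}\label{thm:sharp}
Let the surface $M$ and the number $\ell$ be given, and let $\alpha>0$ and $\tau\geqslant0$ satisfy $\ell\alpha(\alpha+\tau)\geqslant1$. Then there is a vortex on $M$, for a suitable root, with $\|A\|=\alpha$ and $\|\theta\|_*=\tau$ whose thermostat is not Anosov. The thermostat has a sink if $\ell\alpha(\alpha+\tau)>1$, and $\theta$ is exact if $\tau=0$.
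\end{mainthm}

Theorem~\ref{thm:anosov} also shows that in \cite[Theorem B]{MP22} the equation coupling the metric to the differential can be replaced by a sign condition on the curvature.

\begin{Corollary}\label{cor:negative}
Suppose $K_g<0$ and let $A$ be any holomorphic section of $K^{1+\ell}$. Then the flow of $X+(\Im\A)V$ on $N$ is Anosov.
\end{Corollary}

For quadratic differentials this was proved in \cite[\S4]{MP19}, where a dominated splitting was obtained in the higher integral degrees. The analogous statement for holomorphic $1$-forms follows from \cite[Theorem 5.2]{W2}.

The proofs start from the two expressions for the growth rates along the dominated splitting which appear in \cite[\S3.4]{MP22}. They are used there separately and pointwise, one for $\ell\geqslant1$ and one for $\ell\leqslant1$. We average both against an invariant measure and combine them by the Cauchy--Schwarz inequality; this gives Theorem~\ref{thm:anosov}. For Theorem~\ref{thm:sink} we find a closed orbit on which $b$ has non-zero mean, and then gauge transformations which keep this orbit and push one of its exponents towards $\ell$ times that mean. The effect resembles Smale's derived-from-Anosov construction \cite{Sma}. We do not decide whether every gauge orbit also contains an Anosov thermostat.

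In Appendix~\ref{app:usual} we answer a second question of \cite{MP22}: for the usual Abelian vortex equations, even the dominated splitting can fail.

\section{Preliminaries}

\subsection{Roots and differentials}

We refer to \cite[\S2]{MP22} for details. One may take $\pi:N\to M$ to be the unit circle bundle of the dual of $K^{1/n}$; it covers $SM$ by the $n$-th power map. We write $(X,H,V)$ for the lift of the standard frame of $SM$, so that our $V$ is the field called $\mathbb V$ in \cite{MP22}. Then
\[
[V,X]=H,\qquad [V,H]=-X,\qquad [X,H]=K_gV .
\]
All three fields preserve the lifted Liouville volume, which we use to define divergences and the $L^2$ product. The flow $R_s$ of $V$ has period $2\pi n$ and covers rotation by the angle $s$. Functions on $M$ are identified with their pullbacks to $N$.

The functions representing $A$ and $\theta$ satisfy $|\A|=|A|_g$ and
\begin{equation}\label{eq:vertical}
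Va=(1+\ell)b,\qquad Vb=-(1+\ell)a,\qquad VV\theta=-\theta,
\end{equation}
and by \cite[\S4.2]{MP22} the equations \eqref{eq:vortex} read
\begin{equation}\label{eq:vortexN}
K_g+X\theta+HV\theta=-1+\ell(a^2+b^2),\qquad Xb-Ha=\ell(\theta b-aV\theta).
\end{equation}
Since $A$ is holomorphic for the operator $\ov\partial-\ell\theta^{0,1}$, it has finitely many zeros unless it vanishes identically.

\subsection{Gauge transformations}

Formula \eqref{eq:gauge} defines an action of the additive group $C^\infty(M)$ on vortices. On $N$ it takes the form
\begin{equation}\label{eq:gaugeN}
\A_\vartheta=\e^{-\imag\ell\vartheta}\A,\qquad \theta_\vartheta=\theta+H\vartheta,\qquad \lambda_\vartheta=\Im\A_\vartheta-V\theta+X\vartheta .
\end{equation}
For $j\in\Z$, the map $R_{j\pi}$ multiplies $X$ and $V\theta$ by $(-1)^j$, and $\A\circ R_{j\pi}=(-1)^j\e^{\imag\ell j\pi}\A$. In terms of the constant functions $\vartheta=\pm j\pi$ we therefore have
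\begin{equation}\label{eq:flip}
\lambda\circ R_{j\pi}=(-1)^j\lambda_{-j\pi},\qquad (R_{j\pi})_*F=(-1)^jF_{j\pi}.
\end{equation}
In particular, $R_\pi$ conjugates $\phi$ to the time reversal of $\phi^\pi$.

\subsection{Conformal changes}

Vortices with exact $\theta$ can be obtained without solving a differential equation; compare \cite[\S4.1]{MP19}.

\begin{Lemma}\label{lem:conformal}
Let $g_0$ be a metric and $A_0$ a holomorphic section of $K^{1+\ell}$ with $K_{g_0}<\ell|A_0|^2_{g_0}$. Define $u$ by $\e^{2u}=\ell|A_0|_{g_0}^2-K_{g_0}$. Then
\[
(g,A,\theta)=(\e^{2u}g_0,\ \e^{\ell u}A_0,\ \d u)
\]
is a vortex with $|A|_g^2=\e^{-2u}|A_0|_{g_0}^2$. Its thermostat is a smooth time change of the thermostat of $g_0$ with $\lambda=\Im\A_0$, the two circle bundles being identified by scaling.
\end{Lemma}

\begin{proof}
The second equation in \eqref{eq:vortex} is clear, and $\A=\e^{\ell u}\e^{-(1+\ell)u}\A_0=\e^{-u}\A_0$. Hence
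\[
K_g-\delta_g\theta=K_g+\Delta_gu=\e^{-2u}K_{g_0}=-1+\ell|A|_g^2 .
\]
A curve with $g_0$-geodesic curvature $k_0$ and $g$-unit tangent $v$ has $g$-geodesic curvature $\e^{-u}k_0-\d u(Jv)$. For $k_0=\Im\A_0$ this is $a-V\theta$.
\end{proof}

\section{Lyapunov exponents and hyperbolicity}

\subsection{The derivative cocycle}

Fix a vortex and, as in \cite{MP22}, put
\[
p=\theta+b,\qquad Y=H+pV .
\]
From \eqref{eq:vertical} we get
\begin{equation}\label{eq:div}
\Div F=V\lambda=p+\ell b,\qquad \Div Y=Vp=-\lambda-\ell a .
\end{equation}
For arbitrary functions $\lambda$ and $p$ one has $[F,Y]=-\lambda F-pY+\kappa_pV$, where
\begin{equation}\label{eq:kappa}
\kappa_p=K_g-H\lambda+\lambda^2+Fp+p(p-V\lambda).
\end{equation}
In our case \eqref{eq:div} and \eqref{eq:vortexN} give
\[
\kappa_p=(K_g+X\theta+HV\theta)+(Xb-Ha)-\ell(\lambda a+pb)=-1 .
\]
Consequently,
\begin{equation}\label{eq:brackets}
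\begin{gathered}
{}[V,F]=Y+\ell bV,\qquad [V,Y]=-F-\ell aV,\\
[F,Y]=-\lambda F-pY-V .
\end{gathered}
\end{equation}
Writing $\d\phi_t(\xi)=y(t)Y+z(t)V$ modulo $F$, we obtain along each orbit the system
\begin{equation}\label{eq:cocycle}
\begin{pmatrix}\dot y\\ \dot z\end{pmatrix}=\begin{pmatrix}\theta+b&1\\ 1&\ell b\end{pmatrix}\begin{pmatrix}y\\ z\end{pmatrix}.
\end{equation}
The flow is Anosov exactly when this cocycle is uniformly hyperbolic \cite[Proposition 5.1]{W1}. We shall use the following result, whose second part rests on a theorem of Arroyo and Rodriguez Hertz \cite{ARH}.

\begin{Theorem}[{\cite[Theorem A and \S3.4]{MP22}}]\label{thm:MP}
Let $\phi$ be a vortex thermostat.
\begin{enumerate}
\item There are continuous functions $h_\pm:N\to(0,\infty)$ such that the line bundles $E^u=\{z=h_+y\}$ and $E^s=\{z=-h_-y\}$ are invariant under \eqref{eq:cocycle} and form a dominated splitting.
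\item If each closed orbit is a hyperbolic saddle, then $\phi$ is Anosov.
\end{enumerate}
\end{Theorem}

\subsection{Two formulas for the exponents}

For a non-zero solution of \eqref{eq:cocycle} in $E^u$ (upper sign) or $E^s$ (lower sign),
\[
\frac{\d}{\d t}\log|y|=p\pm h_\pm,\qquad \frac{\d}{\d t}\log|z|=\ell b\pm\frac1{h_\pm}.
\]
Subtracting, we find
\begin{equation}\label{eq:riccati}
F\log h_\pm=\left(\ell b\pm\frac1{h_\pm}\right)-\left(p\pm h_\pm\right).
\end{equation}
For a $\phi$-invariant probability measure $\nu$ we may therefore define
\begin{equation}\label{eq:exponents}
\Lambda_\pm(\nu):=\int_N\left(p\pm h_\pm\right)\d\nu=\int_N\left(\ell b\pm\frac1{h_\pm}\right)\d\nu .
\end{equation}
Clearly $\Lambda_-<\Lambda_+$. If $\nu$ is carried by a closed orbit of period $T$, then the linearised Poincar\'e map has eigenvalues $\e^{T\Lambda_\pm(\nu)}$.

\begin{Lemma}\label{lem:criterion}
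If $\Lambda_-(\nu)<0<\Lambda_+(\nu)$ for every invariant probability measure $\nu$, then $\phi$ is Anosov.
\end{Lemma}

\begin{proof}
The averages of $p+h_+$ over all sufficiently long orbit segments are bounded below by a positive constant. Otherwise a weak limit of the normalised time measures on longer and longer segments would be an invariant measure with $\Lambda_+\leqslant0$. Hence $E^u$ is uniformly expanded. In the same way $E^s$ is uniformly contracted.
\end{proof}

\section{Closed orbits and gauge transformations}

In this section $(g,A,\theta)$ is a vortex with $A\not\equiv0$.

\subsection{An energy identity}

The next lemma follows the method of \cite[Theorem 5.5]{MP19}, where $\theta=0$, and of \cite{MP20}, where $\ell=2$. It uses the Pestov identity for thermostats of Jane and Paternain \cite{JP}, which we derive in the form needed.

\begin{Lemma}\label{lem:pestov}
There is no $u\in C^\infty(N)$ with $Fu=b$.
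\end{Lemma}

\begin{proof}
For $u\in C^\infty(N)$ consider the vector field
\[
Z=(Yu)(Vu)\,F-(Vu)(Fu)\,Y+(Yu)(Fu)\,V .
\]
Using \eqref{eq:div} and \eqref{eq:brackets} we compute
\begin{align*}
\Div Z&=(Vu)\,[F,Y]u+(Fu)\,[V,Y]u+(Yu)\left(2VFu-[V,F]u\right)\\
&\qquad+(p+\ell b)(Yu)(Vu)+(\lambda+\ell a)(Vu)(Fu)\\
&=2(Yu)(VFu)-(Fu)^2-(Yu)^2-(Vu)^2 .
\end{align*}
Integration shows that $\langle Yu,VFu\rangle\geqslant0$. Next, by \eqref{eq:vertical}, \eqref{eq:div} and \eqref{eq:vortexN},
\[
\Div(bF-aY)=Xb-Ha-\ell(\lambda a+pb)+\ell(a^2+b^2)=0,
\]
so that $\langle Yu,a\rangle=\langle Fu,b\rangle$. If $Fu=b$, then $VFu=-(1+\ell)a$ and
\[
0\leqslant\langle Yu,VFu\rangle=-(1+\ell)\langle b,b\rangle .
\]
Thus $b=0$, and then $a=0$ by \eqref{eq:vertical}. This contradicts $A\not\equiv0$.
\end{proof}

\begin{Proposition}\label{prop:orbit}
The flow $\phi$ has a closed orbit over which the integral of $b$ is non-zero.
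\end{Proposition}

\begin{proof}
Suppose not. By the second formula in \eqref{eq:exponents}, every closed orbit has $\Lambda_-<0<\Lambda_+$, so $\phi$ is Anosov by Theorem~\ref{thm:MP}. By Ghys \cite{Ghy}, an Anosov flow on a circle bundle over a closed surface is, up to finite covers, orbit equivalent to the geodesic flow of a hyperbolic surface. Hence $\phi$ is transitive. For a smooth transitive Anosov flow, a smooth function with zero integral over all closed orbits is the derivative along the flow of a smooth function \cite{LMM}. Applied to $b$, this contradicts Lemma~\ref{lem:pestov}.
\end{proof}

\subsection{Multiple points}

Gauge transformations are functions on $M$ rather than on $N$. To use them along a closed orbit we must make sure that its projection does not run twice through the same arc.

\begin{Definition}
The vortex is \emph{generic} if the argument of $\A$ is non-constant on every orbit segment of positive length in $N^*=\{\A\neq0\}$.
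\end{Definition}

\begin{Lemma}\label{lem:generic}
There are functions $\vartheta$ arbitrarily close to $0$ in $C^\infty(M)$ for which $(g,A_\vartheta,\theta_\vartheta)$ is generic.
\end{Lemma}

\begin{proof}
The set $N^*$ does not depend on $\vartheta$. By \eqref{eq:gaugeN}, the derivative of $\arg\A_\vartheta$ along $F_\vartheta$ is
\begin{align*}
G_\vartheta&=\Im(X\A/\A)-\ell X\vartheta+(1+\ell)\lambda_\vartheta\\
&=X\vartheta+\Im(X\A/\A)+(1+\ell)\left(\Im(\e^{-\imag\ell\vartheta}\A)-V\theta\right).
\end{align*}
As $\lambda_\vartheta$ involves only the $1$-jet of $\vartheta$, and $V$ is tangent to the fibres, induction on $j\geqslant0$ gives
\[
F_\vartheta^{\,j}G_\vartheta(v)=X^{j+1}\vartheta(v)+P_j,
\]
where $P_j$ is a smooth function of $v\in N^*$ and of the $j$-jet of $\vartheta$ at $\pi(v)$.

Let $W\subset C^\infty(M)$ be a finite-dimensional space realising all $4$-jets at all points, for instance the polynomials of degree at most $4$ for an embedding of $M$ in Euclidean space. Consider the map
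\[
N^*\times W\to\R^4,\qquad (v,\vartheta)\mapsto\left(F_\vartheta^{\,j}G_\vartheta(v)\right)_{j=0}^3 .
\]
Given $v$ and $j$, there is $\vartheta'\in W$ with vanishing $j$-jet at $\pi(v)$ and $X^{j+1}\vartheta'(v)=1$. Varying $\vartheta$ in the direction $\vartheta'$ changes component $j$ at unit rate and fixes the earlier components. So the map is a submersion, and its zero set is empty or a manifold of dimension $\dim W-1$. The projection of the zero set to $W$ has measure zero, and every $\vartheta$ outside this projection gives a generic vortex.
\end{proof}

Let $v:\R/T\Z\to N$ be a closed orbit of least period $T$ and put $\gamma=\pi\circ v$. We call a time $t$ \emph{simple} if $\gamma^{-1}(\gamma(t))=\{t\}$. Since $\gamma$ is an immersion of a circle, the simple times form an open set.

\begin{Lemma}\label{lem:simple}
For each closed orbit of a generic vortex, the simple times are dense.
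\end{Lemma}

\begin{proof}
Choose $\delta>0$ such that $\gamma$ embeds all arcs of length $2\delta$. Suppose an interval $I$, of length at most $\delta$, contains no simple time. Cover $\R/T\Z$ by finitely many closed arcs $I'$ of length $\delta$. Then $I$ is covered by the closed sets $\gamma^{-1}(\gamma(I'))$ with $I'\cap I=\emptyset$, and one of these contains a subinterval of $I$. As $\gamma$ has unit speed, after shrinking $I$ we have $\gamma(t^*)=\gamma(t)$ on $I$, where $t^*=t_0\pm t\neq t$. It follows that
\[
v(t^*)=R_{j\pi}v(t),\qquad t^*=t_0+(-1)^jt\qquad(t\in I)
\]
for a fixed integer $j$. Since $v$ is injective, $j\notin2n\Z$.

Comparing the geodesic curvatures of the two passages gives $\lambda(v(t^*))=(-1)^j\lambda(v(t))$. By \eqref{eq:flip} this means
\[
\Im\left((\e^{\imag\ell j\pi}-1)\A(v(t))\right)=0\qquad(t\in I).
\]
The function $\A\circ v$ has finitely many zeros, so genericity forces $\e^{\imag\ell j\pi}=1$. If $j$ were even, this would give $j\in2n\Z$, because $m$ and $n$ are coprime. Thus $j$ is odd, and \eqref{eq:flip} yields $(R_{j\pi})_*F=-F$. Now $R_{j\pi}v(t)$ and $v(t_0-t)$ are integral curves of $-F$ which agree on $I$, and hence for all $t$. At $t=t_0/2$ we get a fixed point of $R_{j\pi}$. This is impossible, since $R_{j\pi}$ covers the antipodal map of $SM$.
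\end{proof}

\subsection{Creating a sink}

Fix a function $\rho\in C_c^\infty((-1,1))$ with $\rho(0)=0$, $\rho'(0)=1$ and $|\rho'|\leqslant1$.

\begin{Proposition}\label{prop:kick}
Let $v$ be a closed orbit of least period $T$ whose simple times are dense, let $\bar b$ be the mean of $b$ over $v$, and let $1\leqslant q<\infty$. If $\bar b<0$, there are smooth functions $\vartheta$ of arbitrarily small $W^{1,q}$-norm such that $v$ is a sink of $\phi^\vartheta$. If $\bar b>0$, the same holds with a source.
\end{Proposition}

\begin{proof}
By \eqref{eq:flip}, the curve $t\mapsto R_\pi v(-t)$ is a closed orbit of $\phi^\pi$, and $\A_\pi\circ R_\pi=-\A$. Also $(R_\pi)_*F_\vartheta=-F_{\pi+\vartheta}$ for all $\vartheta$. It is therefore enough to treat the case $\bar b<0$. Set
\[
C=1+\tfrac14\max_N\,(p-\ell b)^2
\]
and choose $\delta>0$ with $2C\delta<\ell|\bar b|$. There are finitely many closed intervals $I_i$ of simple times, of common length $\delta'>0$, such that each interval $[t-\delta,t]$ contains one of them. Let $c\geqslant0$ be a smooth function on $\R/T\Z$ which is supported in the simple times and equals $1$ on every $I_i$. Put $s=T/(\delta\delta')$.

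Let $U$ be a neighbourhood of the support of $c$ whose closure consists of simple times. For small $\varepsilon>0$ the map $(t,r)\mapsto\exp_{\gamma(t)}(rJ\dot\gamma(t))$ embeds $U\times(-\varepsilon,\varepsilon)$, and its image meets $\gamma$ only along $r=0$. In these coordinates define
\[
\vartheta=-s\,c(t)\,\varepsilon\rho(r/\varepsilon),
\]
and extend by zero. As $\varepsilon\to0$, this function stays bounded in $C^1$ and the area of its support tends to zero. Hence it tends to zero in $W^{1,q}$.

Along $v$ we have $\vartheta=0$, $X\vartheta=0$ and $H\vartheta=-sc$. By \eqref{eq:gaugeN}, the curve $v$ is an orbit of $\phi^\vartheta$ as well. Along it $b$ is unchanged, while $p$ becomes $p-sc$. Let $k(t)=1/h_+(v(t))$, with $h_+$ taken for $\phi^\vartheta$. This function is positive and $T$-periodic, and \eqref{eq:riccati} gives
\[
\dot k=1-k^2+(p-\ell b)k-sck\leqslant C-sck .
\]
Integrating over a period we get $s\int_0^Tck\,\d t\leqslant CT$. So each $I_i$ contains a time at which $k\leqslant CT/(s\delta')=C\delta$. Since $\dot k\leqslant C$, we conclude that $k\leqslant2C\delta$ everywhere. By \eqref{eq:exponents}, the exponents of $v$ for $\phi^\vartheta$ satisfy
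\[
\Lambda_-<\Lambda_+\leqslant\ell\bar b+2C\delta<0 .\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:sink} and \ref{thm:anosov}}

\subsection{Sinks and sources}

\begin{proof}[Proof of Theorem~\ref{thm:sink}]
By Lemma~\ref{lem:generic}, a first gauge transformation, as small as we like, makes the vortex generic. Proposition~\ref{prop:orbit}, applied to the new vortex, gives a closed orbit with $\bar b\neq0$, and its simple times are dense by Lemma~\ref{lem:simple}. By Proposition~\ref{prop:kick}, a second gauge transformation, arbitrarily small in $W^{1,q}$, turns this orbit into a sink or a source. Finally, if $\phi^\vartheta$ has a source, then $\phi^{\vartheta+\pi}$ has a sink by \eqref{eq:flip}.
\end{proof}

\begin{Remark}\label{rem:C1}
If $\vartheta\to0$ in $C^1$, then by \eqref{eq:gaugeN} both $F_\vartheta$ and the matrix in \eqref{eq:cocycle} converge uniformly. By Gronwall's inequality, so do the flow and the cocycle at any fixed time. Strictly invariant expanding cone fields persist under such perturbations. Hence if $\phi$ is Anosov, then so is $\phi^\vartheta$ for all $C^1$-small $\vartheta$.
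\end{Remark}

\subsection{The Anosov property}

\begin{proof}[Proof of Theorem~\ref{thm:anosov}]
Write $\alpha=\|A\|$ and $\tau=\|\theta\|_*$. For $u\in C^\infty(M)$, the function on $N$ representing $\d u$ is $Fu$. Thus every invariant probability measure $\nu$ satisfies
\begin{equation}\label{eq:means}
\left|\int b\,\d\nu\right|\leqslant\alpha,\qquad\left|\int\theta\,\d\nu\right|\leqslant\tau .
\end{equation}
Suppose $\phi$ is not Anosov. By Lemma~\ref{lem:criterion} there are an invariant probability measure $\nu$ and a sign such that $\pm\Lambda_\pm(\nu)\leqslant0$. With this sign and $h=h_\pm$, the two formulas in \eqref{eq:exponents} give
\[
0<\int h\,\d\nu\leqslant\mp\int(\theta+b)\,\d\nu,\qquad 0<\int\frac{\d\nu}{h}\leqslant\mp\ell\int b\,\d\nu .
\]
We multiply these inequalities. By Cauchy--Schwarz and \eqref{eq:means},
\[
1\leqslant\int h\,\d\nu\int\frac{\d\nu}h\leqslant\ell\alpha(\alpha+\tau).
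\]
This proves the first assertion.

If $\ell\alpha(\alpha+\tau)=1$, then equality holds throughout. Hence $h$ is constant on the support of $\nu$, and $\int b\,\d\nu=\mp\alpha$ and $\int\theta\,\d\nu=\mp\tau$. Since $|\A|\leqslant\alpha$, we get $\A=\mp\alpha$ on the support. As the support is invariant, \eqref{eq:riccati} shows that $\theta$ is constant there too, and so equals $\mp\tau$. Any orbit in the support has the stated property. Conversely, along such an orbit the matrix in \eqref{eq:cocycle} is constant with determinant $\ell\alpha(\alpha+\tau)-1=0$. So \eqref{eq:cocycle} has a non-zero constant solution and $\phi$ is not Anosov.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:area}]
Integrating the first equation in \eqref{eq:vortex} gives
\[
\ell\int_M|A|_g^2=\Area(M,g)-2\pi|\chi(M)| .
\]
If the right hand side is not positive, then any vortex has $A=0$, and its thermostat is Anosov by Theorem~\ref{thm:anosov}.

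Suppose it is positive. We construct a vortex as in \cite{Bra}. By Riemann--Roch, $K^{1+\ell}$ has a holomorphic section $A_0\not\equiv0$. The triple $(g,\e^{\ell u}A_0,\d u)$ is a vortex if
\[
\Delta_gu=-(1+K_g)+\ell|A_0|^2_g\,\e^{2\ell u}.
\]
The mean $c$ of $1+K_g$ is positive. Choose $u_0$ with $\Delta_gu_0=c-(1+K_g)$ and put $w=2\ell(u-u_0)$. The equation becomes $\Delta_gw=-2\ell c+f\e^w$, with $f\geqslant0$ smooth and not identically zero. By Kazdan and Warner \cite[\S10]{KW}, every equation of this form with $c>0$ has a smooth solution. Now apply Theorem~\ref{thm:sink}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:negative}]
Call the given pair $(g_0,A_0)$. The vortex provided by Lemma~\ref{lem:conformal} has $\|\theta\|_*=0$ and
\[
\ell|A|_g^2=\frac{\ell|A_0|_{g_0}^2}{\ell|A_0|_{g_0}^2-K_{g_0}}<1 .
\]
Its thermostat is Anosov by Theorem~\ref{thm:anosov}, and smooth time changes preserve the Anosov property.
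\end{proof}

\section{Examples}

We now prove Theorem~\ref{thm:sharp} by constructing a closed orbit along which $(\A,\theta)=(-\alpha,-\tau)$. The starting point is a metric whose curvature vanishes on a single closed geodesic.

\begin{Lemma}\label{lem:model}
The surface $M$ carries a complex structure, a holomorphic $1$-form $\omega$ with a single zero, a simple closed curve $\Gamma$ and a conformal metric $g_1$ with the following properties. A neighbourhood of $\Gamma$ is a cylinder with coordinate $w=x_1+\imag x_2$, where $x_1$ is periodic, in which
\[
\Gamma=\{x_2=0\},\qquad\omega=\d w,\qquad g_1=\e^{2(x_2/R)^4}|\d w|^2
\]
for some $R>0$. Away from $\Gamma$ we have $K_{g_1}<0$.
\end{Lemma}

\begin{proof}
Identify the opposite sides of a regular polygon with $4-2\chi(M)$ sides. This gives a translation surface homeomorphic to $M$ whose holomorphic $1$-form has a single zero. The segment joining the midpoints of two opposite sides closes up to a non-separating curve, which we may assume to be horizontal. Cut along this curve and attach a half-infinite flat cylinder to each of the two boundary circles. We obtain a twice punctured Riemann surface of positive genus with a holomorphic $1$-form $\omega$. On the two cylinders write its complete hyperbolic metric as $\e^{2\eta_0}|\omega|^2$. By the Schwarz lemma, $\eta_0\leqslant-\log d$ at flat distance $d$ from the boundary circle.

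Choose $C$ such that $\eta_0>2-C$ on both boundary circles, and then $R$ with $\log R>C+1$. Truncate the cylinders at length $R$ and glue their ends by a translation. The result is again diffeomorphic to $M$, and $\omega$ still has a single zero. It contains a cylinder $\{|x_2|\leqslant R\}$ on which $\omega=\d w$, and $\eta_0$ is defined on this cylinder away from $\Gamma=\{x_2=0\}$.

The function $\eta_1=(x_2/R)^4-C$ satisfies $\eta_1>\eta_0+1$ near $\Gamma$ and $\eta_1<\eta_0-1$ near $|x_2|=R$. Let $\beta$ be smooth and convex with $\beta(s)=|s|$ for $|s|\geqslant1$, and form the regularised maximum
\[
\eta=\tfrac12\left(\eta_0+\eta_1+\beta(\eta_0-\eta_1)\right).
\]
It equals $\eta_1$ near $\Gamma$ and $\eta_0$ near $|x_2|=R$. Since $|\beta'|\leqslant1$, away from $\Gamma$ its flat Laplacian satisfies
\[
\Delta\eta\geqslant\tfrac12(1+\beta')\Delta\eta_0+\tfrac12(1-\beta')\Delta\eta_1>0 .
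\]
Take $g_1=\e^{2(\eta+C)}|\d w|^2$ on the cylinder, and $\e^{2C}$ times the hyperbolic metric elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We use the data of Lemma~\ref{lem:model}. The zero of $\omega$ has order $|\chi(M)|$, which is divisible by $n$. So there is a holomorphic root $K^{1/n}$ with a holomorphic section $\sigma$ such that $\sigma^n=\omega$. Let $\mu=\alpha^{-2}-\ell$, and let $f\in C^\infty(M)$ equal $x_2^2/2$ near $\Gamma$. For $\varepsilon>0$ put
\[
A_0=-\varepsilon\sigma^{m+n},\qquad g_0=\e^{2\mu\varepsilon^2f}g_1 .
\]
We claim that for small $\varepsilon$
\begin{equation}\label{eq:ineq}
-K_{g_0}\geqslant\mu|A_0|_{g_0}^2,\qquad\text{with equality exactly on }\Gamma .
\end{equation}
On a fixed neighbourhood of $\Gamma$ we have $g_0=\e^{2\zeta}|\d w|^2$ with $\zeta=(x_2/R)^4+\mu\varepsilon^2x_2^2/2$, and
\begin{align*}
\e^{2\zeta}\left(-K_{g_0}-\mu|A_0|_{g_0}^2\right)&=12R^{-4}x_2^2+\mu\varepsilon^2\left(1-\e^{-2\ell\zeta}\right)\\
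&=x_2^2\left(12R^{-4}+O(\varepsilon^2)\right).
\end{align*}
Outside this neighbourhood, $-K_{g_0}-\mu|A_0|^2_{g_0}$ converges uniformly as $\varepsilon\to0$ to $-K_{g_1}$, which is bounded below by a positive constant. This proves \eqref{eq:ineq}.

It follows that $\ell|A_0|^2_{g_0}-K_{g_0}\geqslant\alpha^{-2}|A_0|^2_{g_0}$, again with equality exactly on $\Gamma$. As $A_0$ has no zero on $\Gamma$, the left hand side is positive everywhere. Lemma~\ref{lem:conformal} gives a vortex $(g,A,\d u)$ with $|A|_g\leqslant\alpha$ on $M$ and $|A|_g=\alpha$ on $\Gamma$.

Near $\Gamma$, both $u$ and the conformal factor of $g$ are even functions of $x_2$ alone. Hence $\Gamma$ is a geodesic of $g$, and $\d u$ vanishes at its points. The unit tangent field of $\Gamma$ in the direction of increasing $x_1$ has a unique lift $v$ to $N$ on which the function representing $\sigma$ is positive, and this lift is closed. Along $v$ we have $\A=-\alpha$, so $\lambda=0$. Thus $v$ is a closed orbit.

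Let $r$ be the signed $g$-distance from $\Gamma$, positive where $x_2>0$. For small $\delta>0$ put $\vartheta=-\tau\delta\rho(r/\delta)$ near $\Gamma$ and extend by zero. Then $|\d\vartheta|_g\leqslant\tau$, and along $v$ we have $\vartheta=X\vartheta=0$ and $H\vartheta=-\tau$. So $v$ is a closed orbit of $\phi^\vartheta$ along which $(\A_\vartheta,\theta_\vartheta)=(-\alpha,-\tau)$. We have $\|A_\vartheta\|=\alpha$ and $\|\theta_\vartheta\|_*\leqslant\tau$. The latter is an equality because $\theta_\vartheta$ has mean $-\tau$ over $\Gamma$.

Along $v$ the matrix in \eqref{eq:cocycle} is
\[
\begin{pmatrix}-\alpha-\tau&1\\1&-\ell\alpha\end{pmatrix}.
\]
It has negative trace and determinant $\ell\alpha(\alpha+\tau)-1$. Therefore $v$ is a sink if $\ell\alpha(\alpha+\tau)>1$, and is not hyperbolic if $\ell\alpha(\alpha+\tau)=1$. If $\tau=0$, then $\theta_\vartheta=\d u$.
\end{proof}

\begin{Remark}
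When $\theta=\d u$, the real gauge transformation $\e^{\ell u}$ makes the identification $L\simeq K^\ell$ holomorphic. It changes the Hermitian metric of $L$ but not the thermostat \cite[\S4.4]{MP22}. In the proof of \cite[Theorem B]{MP22} the identification is taken to be both holomorphic and unitary. The case $\tau=0$ of Theorem~\ref{thm:sharp} shows that holomorphicity alone does not suffice.
\end{Remark}

\appendix

\section{The usual vortex equations}\label{app:usual}

In \cite[Appendix A]{MP22} the usual Abelian vortex equations are brought to the form
\begin{equation}\label{eq:usual}
K_g-\delta_g\theta=-1+\ell|A|_g^2\qquad\text{and}\qquad\ov\partial A=(1+\ell)\,\theta^{0,1}\otimes A .
\end{equation}
The thermostat is still defined by $\lambda=a-V\theta$. The gauge action is \eqref{eq:gauge}, except that now $A_\vartheta=\e^{-\imag(1+\ell)\vartheta}A$. A dominated splitting is obtained there when $|\theta|_g<\sqrt\ell$, and the general case is left open. The solutions with $\theta=0$ are the same as for \eqref{eq:vortex}, and there are such solutions with $A\not\equiv0$ in every conformal class \cite[\S6]{MP22}.

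\begin{Proposition}
Every solution $(g,A,0)$ of \eqref{eq:usual} with $A\not\equiv0$ is gauge equivalent to one whose thermostat has no dominated splitting.
\end{Proposition}

\begin{proof}
For a solution of \eqref{eq:usual}, the derivative cocycle in the frame $(H+\theta V,V)$ is
\begin{equation}\label{eq:cocycle2}
\dot y=\theta y+z,\qquad\dot z=-\kappa y+(1+\ell)bz,
\end{equation}
where $\kappa$ is \eqref{eq:kappa} with $p=\theta$. The second equation in \eqref{eq:usual} gives $Xb-Ha=(1+\ell)(\theta b-aV\theta)$, and so
\begin{align}
\kappa&=-1+\ell|\A|^2+\lambda a-Ha-(1+\ell)\theta b\label{eq:k1}\\
&=-1+\ell b^2-aV\theta-Fb .\label{eq:k2}
\end{align}
We say that there are \emph{conjugate points} if $y$ vanishes twice for some non-zero solution of \eqref{eq:cocycle2}.

We first create conjugate points. Choose $v_0\in N$ with $a(v_0)\neq0$. By \eqref{eq:k1}, a gauge transformation with $\vartheta=H\vartheta=0$ and $X\vartheta=s$ at $v_0$ adds $s\,a(v_0)$ to $\kappa(v_0)$. So we can arrange that $\kappa(v_0)>0$. Let $v(t)$, $|t|\leqslant\delta$, be an orbit segment of the new flow with $v(0)=v_0$ and embedded projection. Given $c\in C_c^\infty((-\delta,\delta))$, the construction in Proposition~\ref{prop:kick} gives a second gauge transformation with $\vartheta=X\vartheta=0$ and $H\vartheta=c$ along the segment. It preserves the segment and, by \eqref{eq:k2}, the values of $\kappa$ on it. Its only effect on \eqref{eq:cocycle2} is to replace $\theta$ by $\theta+c$, so the slope $h=z/y$ now obeys
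\begin{equation}\label{eq:slope}
\dot h=-\kappa-h^2+\left((1+\ell)b-\theta-c\right)h .
\end{equation}

Consider, for $c=0$, three non-zero solutions of \eqref{eq:cocycle2}, with $y(-\delta)=0$, with $z(0)=0$ and with $y(\delta)=0$. The slope of the first tends to $+\infty$ as $t\downarrow-\delta$. That of the second has derivative $-\kappa(v_0)<0$ at its zero $t=0$. That of the third tends to $-\infty$ as $t\uparrow\delta$. We can thus choose a smooth function $h$ on $(-\delta,\delta)$ which agrees with these slopes near $-\delta$, $0$ and $\delta$ respectively, and vanishes only at $0$. Solving \eqref{eq:slope} for $c$ gives a smooth function which vanishes near these three times. With this $c$, the solution with $y(-\delta)=0$ has slope $h$, and so $y(\delta)=0$.

Let $\vartheta$ be the sum of the two gauge functions, and suppose $\phi^{s\vartheta}$ has a dominated splitting for every $s\in[0,1]$. We claim that such a flow is free of conjugate points if and only if $E^u$ is nowhere equal to the vertical line $\{y=0\}$; compare \cite{EM}. If $E^u$ is nowhere vertical, then along each orbit there is a solution with $y$ nowhere zero, and Sturm's separation theorem excludes conjugate points. Suppose instead that $E^u$ is vertical at time $0$ on some orbit. Since $\dot y=z$ when $y=0$, lines close to the vertical turn in a fixed direction with speed bounded below. Hence there are times $t_i\to-\infty$ at which $E^s$ is uniformly transverse to the vertical. By domination, suitably normalised solutions with $y(t_i)=0$ converge to a non-zero solution in $E^u$. The limit has a simple zero of $y$ at $t=0$. So for large $i$ these solutions have a second zero, which proves the claim.

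The set of $s$ for which $\phi^{s\vartheta}$ has no conjugate points is closed, because simple zeros persist. It is open by the claim, because a dominated splitting depends continuously on the flow (see for instance \cite{CP}). It contains $0$ by Theorem~\ref{thm:MP}, but it does not contain $1$. This is a contradiction.
\end{proof}

\end{document}
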